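\documentclass[10pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Ex0}{Example}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Ue}{\mathrm{U}}
\newcommand{\Sa}{\mathrm{S}}
\newcommand{\FF}{\mathbb F}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak g}
\begin{document}
\title{A short proof of the classification of primitive ideals of $\Ue(\fsl(\infty))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I.~Penkov and A.~Petukhov classified the primitive ideals of the enveloping algebra $\Ue(\fsl(\infty))$, the central point being that these ideals are integrable. We give a short proof of the whole classification which uses only textbook representation theory. It applies to all prime ideals, over any field of characteristic 0. The key observation is that a prime ideal either contains a power of a root vector, or arises from a prime ideal by tensoring with the symmetric algebra of the natural module.
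\end{abstract}
\maketitle

\section{Introduction}
The annihilators of the simple modules over an associative algebra are its \emph{primitive} ideals. For $\Ue(\fsl(n))$ they are described by two deep theorems: M.~Duflo~\cite{Du} showed that simple highest weight modules account for all of them, and A.~Joseph~\cite{Jo3} determined when two such modules have the same annihilator. For the Lie algebra $\fsl(\infty)=\bigcup_n\fsl(n)$ the answer is much simpler. By a theorem of I.~Penkov and A.~Petukhov~\cite{PP4}, the nonzero primitive ideals of $\Ue(\fsl(\infty))$ are parametrized by two nonnegative integers and two partitions.

The known proof has two halves. The first is the classification of integrable primitive ideals~\cite{PP1, PP3}, which rests on A.~Zhilinskii's classification of coherent local systems~\cite{Zh}. The second, carried out in~\cite{PP4} over an uncountable algebraically closed field, shows that every nonzero primitive ideal is integrable. It combines the description of associated pro-varieties from~\cite{PP1}, Joseph's results on primitive ideals of $\Ue(\fsl(n))$, a lemma on Jacobson radicals, and a combinatorial study of precoherent local systems which again relies on~\cite{Zh}. A.~Fadeev~\cite{Fa} later treated $\mathfrak o(\infty)$ and $\mathfrak{sp}(\infty)$.

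In this paper we prove both halves without any of these tools. If a prime ideal $I$ contains a power of the matrix unit $e_{12}$, then the quotient by $I$ is locally finite dimensional, and $I$ is integrable for a trivial reason. Otherwise we invert $e_{12}$. The first row and the second column then generate a Weyl algebra, which splits off as a tensor factor. Deleting the first two rows and columns changes neither $\fsl(\infty)$ nor $I$, so this splitting exhibits $I$ as the annihilator of $\Sa^\cdot(V)\otimes M$, where $V$ is the natural module and $M$ again has prime annihilator. For $I\ne0$ the procedure stops after finitely many steps. This proves integrability, and it reduces the classification to the locally finite-dimensional case, where one only has to take limits of bounded monotone sequences of integers.

Several ingredients are old. Splitting a Weyl algebra off an enveloping algebra is a classical device, see~\cite[Chapter~4]{Di}. Localization at a highest root vector goes back to Joseph~\cite{Jo1, Jo2}, see also~\cite{Pr, Li}. In finite rank the complementary factor is a finite $W$-algebra; our point is that in infinite rank one may pass to a subalgebra for which this factor is a quotient of $\Ue(\fsl(\infty))$ itself. Shifting followed by localization is familiar from the geometry of $\mathrm{GL}(\infty)$-varieties~\cite{Dr}. In Section~\ref{Sclass}, the sets of weights and the limits which parametrize them are those of Zhilinskii~\cite{Zh}, the passage from primeness to a chain of simple modules is modelled on O.~Bratteli's argument for AF algebras~\cite{Br}, and the use of zero sets of central ideals follows~\cite{PP2}. No result of these works is assumed.

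\section{Main result}
Let $\FF$ be any field of characteristic 0. Ideals are two-sided. An ideal $I\subsetneq A$ is \emph{prime} if $J_1J_2\subset I$ implies $J_1\subset I$ or $J_2\subset I$ for ideals $J_1,J_2$; equivalently, $a(A/I)b\ne0$ for all nonzero $a,b\in A/I$. Primitive ideals are prime.

We realize $\fg:=\fsl(\infty)$ as the Lie algebra of traceless matrices $(X_{ij})_{i,j\ge1}$ with finitely many nonzero entries, and write $e_{ij}$ for the matrix units. We put
$$\Ue:=\Ue(\fg),\qquad \Ue_n:=\Ue(\fsl(n))\subset\Ue\quad(n\ge2),\qquad z:=e_{12}.$$
A $\fg$-module is \emph{integrable} if, for each $n$, it is a sum of finite-dimensional $\fsl(n)$-modules. An ideal of $\Ue$ is \emph{integrable} if it is the annihilator of such a module.

The natural module $V=\bigcup_nV(n)$ has basis $v_1,v_2,\dots$, and $\Sa^\cdot(V)$, $\Lambda^\cdot(V)$ are its symmetric and exterior algebras. A \emph{partition} is a nonincreasing sequence $l=(l_1,l_2,\dots)$ of nonnegative integers, almost all zero. For large $n$, let $V_l(n)$ be the simple $\fgl(n)$-module with highest weight $(l_1,\dots,l_n)$, and let $V_l:=\varinjlim V_l(n)$, $(V_l)_*:=\varinjlim V_l(n)^*$. For $x,y\in\mathbb Z_{\ge0}$ and partitions $l,r$ we set
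$$I(x,y,l,r):=\Ann_{\Ue}\bigl(V_l\otimes\Sa^\cdot(V)^{\otimes x}\otimes\Lambda^\cdot(V)^{\otimes y}\otimes(V_r)_*\bigr).$$
This is the ideal $I(x,y,Y_l,Y_r)$ of~\cite{PP4}.

\begin{theorem}\label{T1}
a) Each ideal $I(x,y,l,r)$ is nonzero and is the annihilator of a simple integrable module. In particular, it is primitive.

b) Each nonzero prime ideal of $\Ue$, and hence each nonzero primitive ideal, equals $I(x,y,l,r)$ for exactly one quadruple $(x,y,l,r)$.
\end{theorem}

This contains~\cite[Theorem~2.1]{PP4}. The heart of the matter is the next statement, which contains~\cite[Theorem~2.2]{PP4}.

\begin{theorem}\label{T2}
Let $I$ be a nonzero prime ideal of $\Ue$. Then there are $x\in\mathbb Z_{\ge0}$ and a prime ideal $J$ containing a power of $z$ such that
$$I=\Ann_\Ue\bigl(\Sa^\cdot(V)^{\otimes x}\otimes\Ue/J\bigr).$$
The module on the right is integrable, so $I$ is integrable.
\end{theorem}

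Theorem~\ref{T2} is proved in Section~\ref{Sint}, using only the Poincar\'e--Birkhoff--Witt (PBW) theorem and Weyl's theorem on complete reducibility. Theorem~\ref{T1} is deduced in Section~\ref{Sclass} with the help of the branching rule, Pieri's rules and the Harish-Chandra isomorphism.

\section{A corollary and an example}
\begin{corollary}
Every nonzero prime ideal of $\Ue$ is primitive, and every nonzero intersection of prime ideals is integrable.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{T1}. For the second, take the direct sum of the modules provided by Theorem~\ref{T2}.
\end{proof}

\begin{Ex0}
On $\Sa^\cdot(V)=\FF[v_1,v_2,\dots]$ the matrix $e_{ij}$ acts as $v_i\partial_j$, so that $z\,e_{ij}=e_{i2}e_{1j}$ for $i,j\ge3$. After $z$ is inverted, the entries $e_{ij}$ with $i,j\ge3$ are thus expressed through the first row and the second column. On other modules the differences $e_{ij}-e_{i2}z^{-1}e_{1j}$ need not vanish. We will see that they define a new action of $\fsl(\infty)$, in which one factor $\Sa^\cdot(V)$ has been removed.\hfill$\diamondsuit$
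\end{Ex0}

\section{Proof of Theorem~\ref{T2}}\label{Sint}
Let $W$ be the Weyl algebra with generators $v_i,\partial_i$ $(i\ge1)$ and relations $[\partial_i,v_j]=\delta_{ij}$, $[v_i,v_j]=[\partial_i,\partial_j]=0$. It acts faithfully on $\Sa^\cdot(V)$, and $X\in\fg$ acts there as $\omega(X):=\sum X_{ij}v_i\partial_j$. Consider the homomorphism
$$\Delta:\Ue\to W\otimes\Ue,\qquad X\mapsto\omega(X)\otimes1+1\otimes X\quad(X\in\fg),$$
and put $\Phi(J):=\Delta^{-1}(W\otimes J)$ for an ideal $J\subset\Ue$. A tensor product of faithful modules over two algebras is faithful over the tensor product of these algebras. Hence
\begin{equation}\label{Ephi}
\Ann_\Ue(\Sa^\cdot(V)\otimes M)=\Phi(\Ann_\Ue M)\quad\text{for every $\fg$-module }M.
\end{equation}

The theorem follows from three statements.

\begin{proposition}\label{Pfin}
If a proper ideal $J$ contains $z^k$, then for every $n$ the algebra $\Ue_n/(J\cap\Ue_n)$ is finite dimensional and semisimple.
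\end{proposition}
\begin{proposition}\label{Psplit}
If a prime ideal $I$ contains no power of $z$, then $I=\Phi(J)$ for some prime ideal $J$.
\end{proposition}
\begin{proposition}\label{Pstop}
For every proper ideal $J$ and every $n$ we have $\Phi^n(J)\cap\Ue_n=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T2}]
Choose $n$ with $I\cap\Ue_n\ne0$. Starting from $I$, apply Proposition~\ref{Psplit} for as long as the current prime ideal contains no power of $z$. By Proposition~\ref{Pstop} this can be done at most $n-1$ times. So $I=\Phi^x(J)$ for a prime ideal $J$ containing a power of $z$, and~(\ref{Ephi}) gives the required formula. The left module $\Ue/J$ is integrable by Proposition~\ref{Pfin}, and a tensor product of integrable modules is integrable.
\end{proof}

\subsection{Conjugation, and proof of Proposition~\ref{Pfin}}
An ideal of $\Ue$ is stable under the locally nilpotent derivations $\ad e_{ij}$, $i\ne j$, and hence under the automorphisms $\exp(t\ad e_{ij})$, $t\in\FF$. It is therefore stable under conjugation by $\mathrm{SL}(N,\FF)$ for every $N$.

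Let $\sigma:\Ue\to\Ue$ be the endomorphism induced by the shift $e_{ij}\mapsto e_{i+2,j+2}$. On $\Ue_n$ it agrees with conjugation by the matrix of the even permutation $i\mapsto i+2$ of $\mathbb Z/(n+2)$. Consequently,
\begin{equation}\label{Eshift}
\sigma^{-1}(I)=I\quad\text{for every ideal }I\subset\Ue.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Pfin}]
The matrices $e_{ij}$ $(i\ne j)$ and $e_{11}-e_{1j}+e_{j1}-e_{jj}$ $(j>1)$ form a basis of $\fsl(n)$. They are nilpotent of rank one, hence conjugate to $z$ under $\mathrm{SL}(n+1,\FF)$, so their $k$th powers lie in $J$. By the PBW theorem, $\Ue_n/(J\cap\Ue_n)$ is finite dimensional. It is semisimple by Weyl's theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{Psplit}}
Let $I$ be a prime ideal containing no power of $z$, and let $A:=\Ue/I$. Elements of $\Ue$ and their images in $A$ are denoted by the same letters. We first check that $z$ can be inverted.

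\begin{lemma}\label{Lreg}
If $a\in A$ and $za=0$, then $a=0$.
\end{lemma}
\begin{proof}
The eigenvalues of $\ad(e_{11}-e_{22})$ define a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ with $\fg_2=\FF z$. Put $\mathfrak n:=\fg_{-2}\oplus\fg_{-1}$ and $\mathfrak p:=\fg_0\oplus\fg_1\oplus\fg_2$. Since $(\ad z)^3\fg=0$, we have $z^{k+2}\fg\subset\Ue z^k$. Hence
$$T:=\{a\in A\mid z^ka=0\text{ for some }k\}$$
is a two-sided ideal. Suppose that $T\ne0$.

On the elements of $\Ue$ of degree at most $d$, the eigenvalues of $\ad(e_{11}-e_{22})$ lie between $-2d$ and $2d$. Such elements are thus killed by any product of $4d+1$ operators from $\ad\mathfrak n$. Taking a longest nonzero iterated commutator of a nonzero element of $T$ with elements of $\mathfrak n$, we obtain $0\ne a\in T$ which commutes with $\mathfrak n$. Let $z^ka=0$. From $[\mathfrak p,z]\subset\FF z$ we get $z^k\Ue(\mathfrak p)\subset\Ue(\mathfrak p)z^k$. Therefore
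$$z^kAa=z^k\,\Ue(\mathfrak p)\Ue(\mathfrak n)\,a\subset\Ue(\mathfrak p)\,z^ka\,\Ue(\mathfrak n)=0.$$
As $z^k\ne0$ and $a\ne0$, this contradicts the primeness of $I$.
\end{proof}

\begin{lemma}\label{Lsplit}
There is an ideal $J$ with $\Phi(J)=I$.
\end{lemma}
\begin{proof}
Let $B\subset A$ be the subalgebra generated by $z$, $\sigma(\fg)$, and the elements $e_{1,i+2}$, $e_{i+2,2}$ for $i\ge1$. The element $z$ is central in $B$, and by Lemma~\ref{Lreg} the algebra $B$ embeds into $B[z^{-1}]$. Since $[e_{1,i+2},e_{j+2,2}]=\delta_{ij}z$, the elements
$$\bar v_i:=e_{i+2,2},\qquad\bar\partial_i:=z^{-1}e_{1,i+2}$$
satisfy the relations of $W$. They define a homomorphism $W\to B[z^{-1}]$, $w\mapsto\bar w$. Let $C$ be the centralizer of its image. The homomorphism
$$\mu:W\otimes C\to B[z^{-1}],\qquad w\otimes c\mapsto\bar wc,$$
is injective. Indeed, $\ad\partial_i$ and $-\ad v_i$ act on normally ordered polynomials in $W$ as the partial derivatives with respect to $v_i$ and $\partial_i$. So each nonzero ideal of $W\otimes C$ contains an element $1\otimes c$ with $c\ne0$, whereas $\mu(1\otimes c)=c$.

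For $X\in\fg$ we have
$$[\sigma(X),\bar v_j]=\sum_iX_{ij}\bar v_i,\qquad[\sigma(X),\bar\partial_i]=-\sum_jX_{ij}\bar\partial_j,$$
and the same formulas hold with $\overline{\omega(X)}$ in place of $\sigma(X)$. Hence $\pi(X):=\sigma(X)-\overline{\omega(X)}$ lies in $C$. For $X,Y\in\fg$ it follows that
$$\sigma([X,Y])=[\sigma(X),\sigma(Y)]=\overline{\omega([X,Y])}+[\pi(X),\pi(Y)],$$
so $\pi$ extends to a homomorphism $\pi:\Ue\to C$. By construction, the composition
$$\Ue\xrightarrow{\ \Delta\ }W\otimes\Ue\xrightarrow{\ 1\otimes\pi\ }W\otimes C\xrightarrow{\ \mu\ }B[z^{-1}]$$
is $u\mapsto\sigma(u)+I$. Its kernel is $\Phi(\ker\pi)$ since $\mu$ is injective, and it is $I$ by~(\ref{Eshift}).
\end{proof}

It remains to make $J$ prime. The map $\Phi$ preserves inclusions and unions of chains, so Lemma~\ref{Lsplit} and Zorn's lemma yield an ideal $J$ which is maximal subject to $\Phi(J)=I$. It is proper because $\Phi(\Ue)=\Ue$. If $J_1,J_2\supsetneq J$ are ideals with $J_1J_2\subset J$, then $\Phi(J_1),\Phi(J_2)\supsetneq I$ and
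$$\Phi(J_1)\Phi(J_2)\subset\Phi(J_1J_2)\subset I,$$
which is impossible. Hence $J$ is prime.\qed

\subsection{Proof of Proposition~\ref{Pstop}}
By~(\ref{Ephi}), $\Phi^n(J)$ is the kernel of the homomorphism
$$\Ue\to W^{\otimes n}\otimes\Ue/J,\qquad X\mapsto\sum_{i,j}X_{ij}\sum_{a=1}^nv_{ia}\partial_{ja}\otimes1+1\otimes X,$$
where $v_{ia},\partial_{ia}$ generate the $a$th copy of $W$. Let $0\ne u\in\Ue_n$ have degree $d$. Its symbol is a nonzero polynomial $f(e_{ij})$ in the $n^2$ commuting variables $e_{ij}$. Filter $W^{\otimes n}\otimes\Ue/J$ by the order of differential operators, and write $\xi_{ja}$ for the symbol of $\partial_{ja}$. The image of $u$ has order at most $d$, and its symbol of order $d$ is $f(\sum_av_{ia}\xi_{ja})\otimes1$. This is nonzero, as the substitution $\xi_{ja}=\delta_{ja}$ turns it into $f(v_{ij})\otimes1$. Thus $u\notin\Phi^n(J)$.\qed

\section{Proof of Theorem~\ref{T1}}\label{Sclass}
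Let $P_n$ be the set of nonincreasing $n$-tuples of integers. For $\lambda\in P_n$ we denote by $\lambda_{-i}:=\lambda_{n+1-i}$ the $i$th entry from the end, and by $L(\lambda)$ the simple $\fgl(n)$-module with highest weight $\lambda$. Every simple finite-dimensional $\fsl(n)$-module is some $L(\lambda)$, with $\lambda$ unique up to adding a constant to all entries.

For $\kappa\in P_n$, $\lambda\in P_N$ and $n\le N$, we write $\kappa\prec\lambda$ if
$$\kappa_i\le\lambda_i\quad\text{and}\quad\kappa_{-i}\ge\lambda_{-i}\qquad(1\le i\le n).$$
The \emph{branching rule} says that $L(\kappa)$ occurs in $L(\lambda)|_{\fgl(n)}$ if and only if $\kappa\prec\lambda$. For $N=n+1$ this is the usual interlacing condition~\cite{GW}. The general case follows by induction on $N$: the relation $\prec$ is transitive, and if $\kappa\prec\lambda$ with $N>n$, then $\kappa\prec\lambda'\prec\lambda$ for $\lambda'\in P_{N-1}$ given by $\lambda'_i=\max(\kappa_i,\lambda_{i+1})$, where $\kappa_i:=-\infty$ for $i>n$.

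Given a quadruple $(x,y,l,r)$, put $p_1=\dots=p_x:=+\infty$ and $p_{x+i}:=y+l_i$ for $i\ge1$, and define
$$Q_n=Q_n(x,y,l,r):=\{\kappa\in P_n\mid\kappa_i\le p_i\text{ and }\kappa_{-i}\ge-r_i\text{ for }1\le i\le n\}.$$

\begin{proposition}\label{Pmodel}
The ideal $I=I(x,y,l,r)$ is the annihilator of a simple integrable module, and
\begin{equation}\label{Eann}
I\cap\Ue_n=\bigcap_{\kappa\in Q_n}\Ann_{\Ue_n}L(\kappa)\quad\text{for all }n.
\end{equation}
\end{proposition}
\begin{proposition}\label{Pzero}
A prime ideal $J$ containing a power of $z$ has the form $I(0,y,l,r)$.
\end{proposition}
\begin{proposition}\label{Puniq}
The ideal $I(x,y,l,r)$ is nonzero and determines the quadruple $(x,y,l,r)$.
\end{proposition}

These statements imply Theorem~\ref{T1}. Indeed, Propositions~\ref{Pmodel} and~\ref{Puniq} give part a) and the uniqueness in part b). By Theorem~\ref{T2}, Proposition~\ref{Pzero} and~(\ref{Ephi}), a nonzero prime ideal has the form $\Phi^x(I(0,y,l,r))=I(x,y,l,r)$.

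\subsection{Proof of Proposition~\ref{Pmodel}}
The module $M$ which defines $I$ is the union, over large $N$, of
$$M(N):=V_l(N)\otimes\Sa^\cdot(V(N))^{\otimes x}\otimes\Lambda^\cdot(V(N))^{\otimes y}\otimes V_r(N)^*.$$
We regard $M(N)$ as a $\fgl(N)$-module and use \emph{Pieri's rules}~\cite{GW}. For $\nu,\nu'\in P_N$, the module $L(\nu')$ occurs in $L(\nu)\otimes\Sa^\cdot(V(N))$ exactly when $\nu'_1\ge\nu_1\ge\nu'_2\ge\dots\ge\nu'_N\ge\nu_N$, and in $L(\nu)\otimes\Lambda^\cdot(V(N))$ exactly when $\nu'_i-\nu_i\in\{0,1\}$ for all $i$.

We claim that all highest weights of $M(N)$ lie in $Q_N$. By Pieri's rules, each constituent $L(\nu)$ of $V_l(N)\otimes\Sa^\cdot(V(N))^{\otimes x}\otimes\Lambda^\cdot(V(N))^{\otimes y}$ satisfies $0\le\nu_i\le p_i$. A highest weight $\kappa$ of $L(\nu)\otimes V_r(N)^*$ is the sum of $\nu$ and a weight of $V_r(N)^*$, whose entries are nonpositive. It is also the sum of $(-r_N,\dots,-r_1)$ and a weight of $L(\nu)$, whose entries are nonnegative. Hence $\kappa\in Q_N$.

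Next, for large $m$ and $N=x+2m$, the module $M(N)$ has the highest weight
$$\lambda^m:=(\underbrace{y+l_1+m,\dots,y+l_1+m}_x,\ y+l_1,\dots,y+l_m,\ -r_m,\dots,-r_1).$$
To obtain it, start from $l$ and use each symmetric factor to prepend an entry $l_1+m$. Then use each exterior factor to add 1 to the first $x+m$ entries, and finally add the highest weight of $V_r(N)^*$. As $m\to\infty$ we have $\lambda^m_i\to p_i$ and $\lambda^m_{-i}\to-r_i$. So each $\kappa\in Q_n$ satisfies $\kappa\prec\lambda^m$ for all large $m$. Conversely, $\kappa\prec\lambda\in Q_N$ clearly implies $\kappa\in Q_n$. Thus the simple $\fsl(n)$-constituents of $M$ are precisely the $L(\kappa)$ with $\kappa\in Q_n$, which proves~(\ref{Eann}).

Since $\lambda^m\in Q_{x+2m}$, some subsequence of the $\lambda^m$ is a chain for $\prec$. The direct limit of the corresponding modules $L(\lambda^m)$ is a simple integrable $\fg$-module. It has the same simple $\fsl(n)$-constituents as $M$ for each $n$, and therefore the same annihilator.\qed

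\subsection{Proof of Proposition~\ref{Pzero}}
Let $z^k\in J$. By Proposition~\ref{Pfin}, $\Ue/J$ is the union of the finite-dimensional semisimple algebras $A_n:=\Ue_n/(J\cap\Ue_n)$. Let $c_1,\dots,c_s$ be the primitive central idempotents of $A_n$. As $J$ is prime, there are $N>n$ and $b_i\in A_N$ with $c_1b_1c_2\cdots b_{s-1}c_s\ne0$. This product acts nontrivially on some simple $A_N$-module. No $c_i$ kills that module, so it is faithful over $A_n$.

Repeating this step, we find $n_1<n_2<\dots$ and simple $A_{n_m}$-modules $L(\lambda^m)$ such that $L(\lambda^{m+1})$ is faithful over $A_{n_m}$. In particular $L(\lambda^{m+1})$ contains $L(\lambda^m)$ as an $\fsl(n_m)$-submodule. After adding suitable constants to $\lambda^2,\lambda^3,\dots$ in turn, we have $\lambda^1\prec\lambda^2\prec\cdots$. By faithfulness, $J\cap\Ue_n$ is the common annihilator of the modules $L(\kappa)$ such that $\kappa\in P_n$ and $\kappa\prec\lambda^m$ for some $m$.

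The ideal $J$ contains $e_{n_m,1}^k$, a conjugate of $z^k$. Applying it to a highest vector of $L(\lambda^m)$, we see that $\lambda^m_1-\lambda^m_{-1}<k$. Since $\lambda^m_1\ge\lambda^1_1$ and $\lambda^m_{-1}\le\lambda^1_{-1}$, all entries of all $\lambda^m$ lie between $\lambda^1_1-k$ and $\lambda^1_{-1}+k$. For fixed $i$, the integers $\lambda^m_i$ are nondecreasing in $m$ and the integers $\lambda^m_{-i}$ are nonincreasing. So they stabilize, say at $p_i$ and $q_i$, and
$$p_1\ge p_2\ge p_3\ge\dots\ge q_3\ge q_2\ge q_1.$$
Adding one constant to all $\lambda^m$, we may assume that $q_i=0$ for large $i$. Put $y:=\lim p_i$, $l_i:=p_i-y$ and $r_i:=-q_i$. Then $y\ge0$, the sequences $l,r$ are partitions, and $\kappa\in P_n$ satisfies $\kappa\prec\lambda^m$ for some $m$ if and only if $\kappa\in Q_n(0,y,l,r)$. Now~(\ref{Eann}) shows that $J=I(0,y,l,r)$.\qed

\subsection{Proof of Proposition~\ref{Puniq}}
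Let $I=I(x,y,l,r)$ and $n\ge x+2$. Put $H:=\FF^n/\FF(1,\dots,1)$ and $\rho:=(-1,\dots,-n)$. The \emph{Harish-Chandra isomorphism}~\cite[Section~7.4]{Di} identifies the center $Z_n$ of $\Ue_n$ with the algebra of $S_n$-invariant polynomials on $H$, in such a way that $f\in Z_n$ acts on $L(\kappa)$ by the scalar $f(\kappa+\rho)$.

Let $\Omega_n\subset H$ be the zero set of $I\cap Z_n$; it depends only on $I$ and $n$. By~(\ref{Eann}), $I\cap Z_n$ consists of the invariant polynomials vanishing on $Q_n+\rho$. Hence $\Omega_n$ is the Zariski closure of $S_n(Q_n+\rho)$. Indeed, if $\xi$ is outside this closure, one can take a polynomial which is 0 on the closure and 1 on $S_n\xi$, and average it over $S_n$.

Deleting the first $x$ entries maps $Q_n$ onto the finite nonempty set $Q':=Q_{n-x}(0,y,l,r)$. The fibre over $\tau\in Q'$ contains $(\kappa_1,\dots,\kappa_x,\tau)$ for all integers $\kappa_1\ge\dots\ge\kappa_x\ge y+l_1$, so it is Zariski dense in $\FF^x\times\{\tau\}$. Writing $H_\tau$ for the image of $(\FF^x\times\{\tau\})+\rho$ in $H$, we get
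$$\Omega_n=\bigcup_{w\in S_n,\ \tau\in Q'}wH_\tau.$$
This is a finite union of affine subspaces of dimension $x<\dim H$, and these subspaces are its irreducible components. Thus $\Omega_n\ne H$, so $I\ne0$. Moreover, $I$ determines $x$, which equals $\dim\Omega_n$ for all large $n$.

A difference of coordinates $\xi_a-\xi_b$, $a\ne b$, is constant on $wH_\tau$ exactly when $a,b\in w(\{x+1,\dots,n\})$. The values of these differences recover the strictly decreasing sequence $(\tau_i-x-i)_i$, and hence $\tau$, up to an additive constant. Therefore $I$ determines the numbers
$$\max_{\tau\in Q'}(\tau_i-\tau_{-j})=y+l_i+r_j\qquad(i,j\ge1,\ i+j\le n-x),$$
the maximum being attained at $(y+l_1,\dots,y+l_i,0,\dots,0,-r_j,\dots,-r_1)$. As $n$ is arbitrarily large and $l_i=r_j=0$ for large $i$ and $j$, these numbers determine $y$, $l$ and $r$.\qed

\begin{thebibliography}{PP4}
\bibitem[Br]{Br} O.~Bratteli, \emph{Inductive limits of finite dimensional $C^*$-algebras}, Trans. Amer. Math. Soc. 171 (1972), 195--234.
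\bibitem[Di]{Di} J.~Dixmier, \emph{Enveloping algebras}, Graduate Studies in Mathematics 11, AMS, 1996.
\bibitem[Dr]{Dr} J.~Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. 32 (2019), 691--707.
\bibitem[Du]{Du} M.~Duflo, \emph{Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math. 105 (1977), 107--120.
\bibitem[Fa]{Fa} A.~Fadeev, \emph{Classification of primitive ideals of $\Ue(\mathfrak o(\infty))$ and $\Ue(\mathfrak{sp}(\infty))$}, arXiv:2001.03858.
\bibitem[GW]{GW} R.~Goodman, N.~Wallach, \emph{Symmetry, representations, and invariants}, Graduate Texts in Mathematics 255, Springer, 2009.
\bibitem[Jo1]{Jo1} A.~Joseph, \emph{The minimal orbit in a simple Lie algebra and its associated maximal ideal}, Ann. Sci. \'Ecole Norm. Sup. (4) 9 (1976), 1--29.
\bibitem[Jo2]{Jo2} A.~Joseph, \emph{A preparation theorem for the prime spectrum of a semisimple Lie algebra}, J. Algebra 48 (1977), 241--289.
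\bibitem[Jo3]{Jo3} A.~Joseph, \emph{Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante de $\fsl(n+1,\mathbb C)$}, C. R. Acad. Sci. Paris 287 (1978).
\bibitem[Li]{Li} G.~Liu, \emph{Root vector localization and minimal nilpotent finite $W$-algebras}, arXiv:2611.05855.
\bibitem[PP1]{PP1} I.~Penkov, A.~Petukhov, \emph{On ideals in the enveloping algebra of a locally simple Lie algebra}, arXiv:1210.0466.
\bibitem[PP2]{PP2} I.~Penkov, A.~Petukhov, \emph{Annihilators of highest weight $\fsl(\infty)$-modules}, arXiv:1410.8430.
\bibitem[PP3]{PP3} I.~Penkov, A.~Petukhov, \emph{On ideals in $\Ue(\fsl(\infty))$, $\Ue(\mathfrak o(\infty))$, $\Ue(\mathfrak{sp}(\infty))$}, arXiv:1511.01733.
\bibitem[PP4]{PP4} I.~Penkov, A.~Petukhov, \emph{Primitive ideals of $\Ue(\fsl(\infty))$}, arXiv:1608.08934.
\bibitem[Pr]{Pr} A.~Premet, \emph{Enveloping algebras of Slodowy slices and the Joseph ideal}, J. Eur. Math. Soc. 9 (2007), 487--543.
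\bibitem[Zh]{Zh} A.~Zhilinskii, \emph{Coherent systems of representations of inductive families of simple complex Lie algebras} (Russian), preprint, Minsk, 1990.
\end{thebibliography}
\end{document}
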